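\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Landau equation]{Local analytic smoothing effect of the Landau equation: the threshold $\gamma=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which hard potentials the nonlinear, spatially inhomogeneous Landau equation is analytic hypoelliptic. For $\gamma\ge1$, every nonnegative smooth solution with Gaussian decay in velocity, defined on any open set of space-time, is analytic in position and velocity. No smallness and no boundary condition are assumed, and for $\gamma>1$ the Gaussian decay follows from rapid decay. Stationary solutions with Gaussian decay are analytic for all $\gamma\ge0$. For $0\le\gamma<1$ the analytic smoothing effect fails, even for the Cauchy problem in the whole space: for generic data in an open family of positive Schwartz functions, the mass density is nowhere of Gevrey class $s$ if $s<(5-\gamma)/4$.
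\end{abstract}

\maketitle

\section{Introduction}

We consider the Landau equation
\begin{equation}\label{landau}
Tf:=\partial_tf+v\cdot\nabla_xf=Q(f,f)
\end{equation}
for a density $f(t,x,v)\ge0$ with $x,v\in\R^3$. The collision operator is
\[
Q(g,h)=\nabla_v\cdot(A_g\nabla_vh-B_gh)=A_g:\nabla_v^2h+c_gh,
\]
where, with $\Phi(z)=|z|^\gamma(|z|^2\Id-z\otimes z)$ and convolutions in $v$,
\[
A_g=\Phi*g,\qquad B_g=-2(|z|^\gamma z)*g,\qquad c_g=2(\gamma+3)|z|^\gamma*g .
\]
Throughout, $\gamma\ge0$. The value $\gamma=0$ corresponds to Maxwellian molecules and $\gamma=1$ to hard spheres. We write $\rho=\int f\,dv$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\br v=(1+|v|^2)^{1/2}$. A function is of Gevrey class $G^s$ if locally $|\partial^\alpha u|\le C^{|\alpha|+1}(\alpha!)^s$. Thus $G^1$ is the analytic class.

For the spatially homogeneous equation with hard potentials, Desvillettes and Villani \cite{DV} proved smoothness at positive times, and Chen, Li and Xu \cite{CLX2} proved analyticity. Li and Xu \cite{LX} obtained the analytic Gelfand--Shilov class $S^1_1$ near the Maxwellian for every $\gamma\ge0$. For the inhomogeneous equation near a global Maxwellian, analytic smoothing in $(x,v)$ is due to Morimoto and Xu \cite{MX} for $\gamma=0$ and to Cao, Li and Xu \cite{CaLX} for hard potentials; see \cite{XX} for the Gelfand--Shilov version. Far from equilibrium, $C^\infty$ regularity was established by Snelson \cite{Sn} and by Snelson and Taylor \cite{ST}.

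These results suggest that \eqref{landau} regularizes like the heat equation for all $\gamma\ge0$. However, the analytic results are global in $x$, and they use a lower bound for the diffusion which is uniform in $x$. They do not cover a gas of finite mass in $\R^3$ or a gas in a container. The local theory of Kolmogorov-type operators \cite{DZ,CLX1} gives only Gevrey classes. We therefore ask the question of Hilbert's nineteenth problem for \eqref{landau}: is every solution analytic, whatever happens outside the region where it is observed? The answer depends on $\gamma$.

Let $\Omega\subset\R^3$ be open and connected. A \emph{local solution} is a nonnegative $f\in C^\infty((t_1,t_2)\times\Omega;\mathscr S(\R^3_v))$ which satisfies \eqref{landau}. It has \emph{Gaussian decay} if each $(t,x)$ has a neighbourhood in which $f\le Ce^{-c|v|^2}$ for some $C,c>0$.

\begin{theorem}\label{main}
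Let $f$ be a local solution, and assume one of the following:
\begin{itemize}
\item[(a)] $\gamma>1$;
\item[(b)] $\gamma=1$ and $f$ has Gaussian decay;
\item[(c)] $\gamma\ge0$, $f$ has Gaussian decay and does not depend on $t$.
\end{itemize}
Then for every $t\in(t_1,t_2)$ and every compact $\Omega'\subset\Omega$ there are $C,c>0$ such that
\begin{equation}\label{analytic}
|\partial_x^\alpha\partial_v^\beta f(t,x,v)|\le C^{|\alpha|+|\beta|+1}\alpha!\,\beta!\,e^{-c|v|^2}
\end{equation}
for all $x\in\Omega'$, $v\in\R^3$ and $\alpha,\beta\in\mathbb N^3$. The constants are locally uniform in $(t,x)$ on the set $\{\rho>0\}$.
\end{theorem}

Estimate \eqref{analytic} makes $\rho(t,\cdot)$ analytic. The next theorem shows that the restriction $\gamma\ge1$ for time-dependent solutions cannot be relaxed.

\begin{theorem}\label{failure}
Let $\gamma\ge0$. There are $T_0\in(0,1]$ and an open neighbourhood $\mathcal W$ of $0$ in the real Schwartz space $\mathscr S(\R^6)$ such that, for $k\in\mathcal W$, equation \eqref{landau} has a nonnegative solution $f_k\in C^\infty([0,T_0];\mathscr S(\R^6))$ with Gaussian decay, positive density $\rho_k$, and initial datum
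\[
f_k(0,x,v)=e^{-\br x}\mu(v)\,(1+k(x,v)).
\]
Suppose that $0\le\gamma<1$ and fix $t_*\in(0,T_0]$. Then for all $k$ in a residual, hence dense, subset of $\mathcal W$, the function $\rho_k(t_*,\cdot)$ is not of class $G^s$ on any nonempty open set, for any
\[
1\le s<\frac{5-\gamma}{4}.
\]
\end{theorem}

\begin{remark}\rm
(1) For the data of Theorem \ref{failure}, the analytic smoothing effect thus holds if and only if $\gamma\ge1$.

(2) By \eqref{analytic}, $f(t,x,\cdot)$ belongs to the Gelfand--Shilov space $S^1_{1/2}\subset S^1_1$. By Galilean invariance, case (c) includes travelling waves.

(3) Theorem \ref{main} implies unique continuation. If two such solutions agree at time $t$ on a nonempty open subset of $\Omega\times\R^3$, they agree at time $t$ on all of $\Omega\times\R^3$.

(4) We do not prove that the index $(5-\gamma)/4$ is attained when $\gamma<1$. The following heuristic, which is not used below, suggests that it is. Particles of speed $R$ have weight $e^{-R^2}$. They cross a unit ball in time $1/R$, while their speed diffuses with coefficient $R^\gamma$. They therefore carry a spatial frequency $\xi$ with amplitude $\exp(-R^2-|\xi|^2R^{\gamma-3})$. The maximum over $R$ is $\exp(-c|\xi|^{4/(5-\gamma)})$.
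\end{remark}

The proof of Theorem \ref{main} does not count derivatives. We move $x$ into the complex domain by an amount which depends on $(t,x)$. At the same time we apply to $v$ a complex rotation, dilation and translation, chosen so that the transport field remains a real vector field on the new contour. The collision operator is covariant under these maps, so its kernel never has to be continued analytically. The price is a force of size $|v|^2$, which the dissipation absorbs when $\gamma\ge1$.

Several ingredients are classical. Solving a nonlinear equation by iteration in a complex neighbourhood goes back to Hopf and Morrey \cite{Mo}, and complex dilations to Aguilar and Combes \cite{AC}. The multiplier in Section \ref{S4} is of the type used by Lions and Perthame \cite{LP}. The dissipation norm and the trilinear estimate are those of \cite{Guo,LX}, with a different Gaussian weight.

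Section \ref{S2} collects the estimates on $Q$ and reduces Theorem \ref{main} to a point of positive density. Section \ref{S3} introduces complex similarities. Section \ref{S4} proves coercivity on the complex contour. Theorem \ref{main} is proved in Section \ref{S5} and Theorem \ref{failure} in Section \ref{S6}. The Appendix contains the existence theory and two elementary lemmas.

\section{Analysis of the Landau operator}\label{S2}

The dot product on $\C^3$ is bilinear. We set
\[
|\xi|_v^2=\br v^\gamma(|\xi|^2+|v\times\xi|^2),\qquad \|g\|_{L^1_q}=\int\br v^q|g|\,dv .
\]
We call $g$ \emph{$K$-admissible} if $g\ge0$, $\|g\|_{L^1_{\gamma+2}}\le K$, and $g\ge1/K$ on some ball of radius $1/K$ contained in $\{|v|\le K\}$.

\subsection*{Estimates of the coefficients}

\begin{lemma}\label{coef}
For complex-valued $g$ and $\xi,\eta\in\C^3$,
\begin{gather*}
|A_g\xi\cdot\eta|\le C\|g\|_{L^1_{\gamma+2}}|\xi|_v|\eta|_v,\\
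|B_g|\le C\|g\|_{L^1_{\gamma+1}}\br v^{\gamma+1},\qquad |c_g|\le C\|g\|_{L^1_\gamma}\br v^\gamma .
\end{gather*}
If $g$ is $K$-admissible, then, with constants depending only on $K$ and $\gamma$,
\[
A_g\xi\cdot\bar\xi\ge c|\xi|_v^2,\qquad \tr A_g\ge c\br v^{\gamma+2},\qquad |\tr A_g+B_g\cdot v|\le C\br v^{\gamma+1}.
\]
\end{lemma}

\begin{proof}
The upper bounds follow from $\Phi(z)\xi\cdot\eta=|z|^\gamma(z\times\xi)\cdot(z\times\eta)$ and $|v-v'|\le\br v\br{v'}$. Let $v_0$ be the centre of the ball on which $g\ge1/K$. The average of $|(v-v')\times\xi|^2$ over $v'$ in this ball equals $|(v-v_0)\times\xi|^2+c|\xi|^2$. This gives the lower bound for $A_g$ when $|v|\ge2K$. For $|v|\le2K$ the bound follows by compactness. Taking the trace gives the second inequality. Finally,
\[
\tr A_g+B_g\cdot v=-2\int|v-v'|^\gamma(v-v')\cdot v'\,g(v')\,dv'. \qedhere
\]
\end{proof}

For $a>0$ let $m=e^{a|v|^2}$. We define Hilbert spaces $D\subset H$ by
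\[
\|h\|_H=\|mh\|_{L^2},\qquad \|h\|_D^2=\int\big(|\nabla(mh)|_v^2+\br v^{\gamma+2}|mh|^2\big)\,dv .
\]
Since $|v|_v\le\br v^{1+\gamma/2}$, replacing $\nabla(mh)$ by $m\nabla h$ gives an equivalent norm. The embedding $D\subset H$ is compact, and $\|\br vh\|_H\le\|h\|_D$. We denote by $D'$ the dual of $D$ for the scalar product $\br{\cdot,\cdot}$ of $H$.

\begin{proposition}\label{tri}
We have
\begin{gather}
\|Q(g,h)\|_{D'}\le C\|g\|_H\|h\|_D,\label{tri1}\\
\|Q(g,h)\|_H\le C\|g\|_H\sum_{|\beta|\le2}\|\br v^{\gamma+2}\partial^\beta h\|_H .\label{tri2}
\end{gather}
There is $a_0=a_0(K,\gamma)>0$ such that, if $a\le a_0$ and $g$ is $K$-admissible,
\begin{equation}\label{coer}
-\re\br{Q(g,h),h}\ge c\|h\|_D^2-C\|h\|_H^2 .
\end{equation}
The constants are locally uniform in $a$.
\end{proposition}

\begin{proof}
Write $\br{Q(g,h),k}=-\int(A_g\nabla h-B_gh)\cdot\nabla(m^2\bar k)$. Lemma \ref{coef} then gives \eqref{tri1}, and the non-divergence form of $Q$ gives \eqref{tri2}. With $k=mh$, the left side of \eqref{coer} equals
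\[
\int A_g\nabla k\cdot\nabla\bar k+\int\Big(-2aB_g\cdot v-4a^2A_gv\cdot v-\tfrac12c_g\Big)|k|^2 .
\]
By Lemma \ref{coef}, the bracket is at least $(ca-Ca^2)\br v^{\gamma+2}-C\br v^{\gamma+1}$.
\end{proof}

\subsection*{Vacuum and Gaussian decay}
We use the sharp maximum principle of Amano \cite{Am}. Let $L=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ have smooth coefficients with $(a_{ij})\ge0$. If $Lu\ge0$ and $u$ attains its maximum at an interior point, then the set of maximum points is invariant under the flows of the fields $\pm\sum_ja_{ij}\partial_j$, and under the forward flow of $\sum_i(b_i-\sum_j\partial_ja_{ij})\partial_i$.

\begin{lemma}\label{vacuum}
Let $f$ be a local solution. At each time $t_0$, either $f(t_0)\equiv0$ or $\rho(t_0,\cdot)>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Apply the principle to $u=-f$ and $L=A_f:\nabla_v^2-T$, for which $Lu=c_ff\ge0$. If $\rho(t,x)>0$, then $A_f(t,x,\cdot)$ is positive definite. A zero of $f(t,x,\cdot)$ would spread to all $v$, which is absurd. Hence $\{f=0\}=\{\rho=0\}\times\R^3$.

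On this set $B_f=0$, so the drift trajectories are straight lines run backwards in time. If $\rho(t_0,x_1)=0$, it follows that $\rho(t,x)=0$ for all $t<t_0$ and all $x$ in any ball of $\Omega$ centred at $x_1$. By continuity the same holds at $t=t_0$. So the zero set of $\rho(t_0,\cdot)$ is open and closed.
\end{proof}

The next lemma is a localized barrier argument; compare \cite{Sn}.

\begin{lemma}\label{gauss}
If $\gamma>1$, a local solution has Gaussian decay near every point where $\rho>0$.
\end{lemma}

\begin{proof}
On a small closed ball $\mathcal C$ of space-time around the point, $f(t,x,\cdot)$ is $K$-admissible with a fixed $K$. Take a smooth $0\le\chi\le1$, equal to $1$ near the point and supported in the interior of $\mathcal C$. Take an integer $N$ with $(N-1)(\gamma+2)\ge3N$. Put
\[
W_\sigma=e^{C_1t}\br v^{-2p}e^{-\sigma\chi^N\br v^2},\qquad \vartheta=p\br v^{-2}+\sigma\chi^N,\qquad 0\le\sigma\le\sigma_0 .
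\]
Fix $\sigma_0$ small. For $|v|$ large depending on $p$, Lemma \ref{coef} gives
\[
-\frac{A_f:\nabla_v^2W_\sigma}{W_\sigma}=2\vartheta\tr A_f-4(\vartheta^2+p\br v^{-4})A_fv\cdot v\ge c\big(p\br v^\gamma+\sigma\chi^N\br v^{\gamma+2}\big),
\]
with $c$ independent of $p$. Choose $p$ so that $cp\br v^\gamma\ge c_f$.

We also have $TW_\sigma\ge(C_1-C\sigma\chi^{N-1}\br v^3)W_\sigma$. Moreover $\chi^{N-1}\br v^3\le(\chi^N\br v^{\gamma+2})^{3/(\gamma+2)}$, and $3/(\gamma+2)<1$. Hence, for $C_1$ large,
\[
(T-A_f:\nabla_v^2-c_f)W_\sigma>0\quad\text{in }\mathcal C\times\R^3 .
\]
Choose $C_2$ with $f\le C_2W_0$ on $\partial\mathcal C\times\R^3$, where $W_0=W_{\sigma_0}$. For $\eta>0$, the ratio $f/(C_2W_{\sigma_0}+\eta W_0)$ tends to $0$ as $|v|\to\infty$. It has no positive interior maximum, because the denominator is a strict supersolution. So the ratio is at most $1$, and we let $\eta\to0$.
\end{proof}

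By these two lemmas, it suffices to prove \eqref{analytic} near a point where $\rho>0$, under Gaussian decay, in two cases:
\begin{itemize}
\item[(E)] $\gamma\ge1$. We put $y=(t,x)$ and $n=4$.
\item[(S)] $\gamma\ge0$ and $f$ is stationary. We put $y=x$, $n=3$ and $\partial_t=0$.
\end{itemize}
We translate the point to $y=0$ and set $f_*=f(0,\cdot)$. This function is $K$-admissible for some $K$. Interpolation between the Gaussian bound and the bounds on higher derivatives shows that all derivatives of $f$ have Gaussian decay, with a common exponent, near $y=0$. We can therefore fix $a\le a_0$ so that $mf$ is smooth with values in $\mathscr S(\R^3)$ near $y=0$.

\section{Complex similarities and a Leibniz formula}\label{S3}

\subsection*{Covariance}
Consider the complex group of similarities
\[
Gw=Mw+b,\qquad M=\lambda O,\quad \lambda\in\C^*,\quad O\in SO(3,\C),\quad b\in\C^3 .
\]
Let $\mathcal U$ be a small ball around $\Id$ in exponential coordinates. For real $G$, a change of variables gives
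\begin{equation}\label{cov}
Q(g,h)\circ G=\lambda^{\gamma+3}Q(g\circ G,h\circ G).
\end{equation}
Let $Y$ be one of the seven generators $\partial_{v_j}$, $(v\times\nabla_v)_j$, $v\cdot\nabla_v$. Differentiating \eqref{cov} yields the Leibniz formula
\begin{equation}\label{leib}
YQ(g,h)=Q(Yg,h)+Q(g,Yh)+c_YQ(g,h),\qquad c_Y\in\{0,\gamma+3\}.
\end{equation}

Let $E$ be $D$, $H$ or $D'$. We write $h\in\Hol(E)$ if there is a holomorphic map $\mathcal U\ni G\mapsto h_G\in E$ with $h_G=h\circ G$ for real $G$ near $\Id$. By analytic continuation, along any curve $G(s)$ in $\mathcal U$,
\begin{equation}\label{equi}
\frac{d}{ds}h_G=(M^{-1}\dot Gw)\cdot\nabla_wh_G
\end{equation}
in the sense of distributions in $w$. Conversely, if a holomorphic family satisfies \eqref{equi}, then $h_G=h_{\Id}\circ G$ for real $G$ near $\Id$.

The space $\Hol(E)$ is stable under each $Y$, with $(Yh)_G=\frac d{ds}h_{\exp(sY)G}|_{s=0}$. By \eqref{tri1} and \eqref{cov}, if $g\in\Hol(H)$ and $h\in\Hol(D)$, then $Q(g,h)\in\Hol(D')$ and
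\begin{equation}\label{cov2}
Q(g,h)_G=\lambda^{\gamma+3}Q(g_G,h_G).
\end{equation}

Let $\mathcal V$ be the span of the functions $m^{-1}\psi_\alpha$, where the $\psi_\alpha$ are the Hermite functions. Its elements are polynomials times $m^{-1}e^{-|v|^2/4}$. The space $\mathcal V$ is dense in $m^{-1}\mathscr S$. It is contained in $\Hol(D)$ once $\mathcal U$ is small, depending only on $a$.

\subsection*{The frozen operator}
By \eqref{coer}, we can fix $\Lambda$ so that $\mathcal A_*=\Lambda-Q(f_*,\cdot)$ satisfies $\re\br{\mathcal A_*h,h}\ge c\|h\|_D^2$. Put
\[
|h|_*=\sum_{|\alpha|+|\beta|\le N_0}\|v^\alpha\partial^\beta h\|_H,
\]
where $N_0$ is a fixed integer larger than $\gamma+30$. Let $\eps>0$ be small. We make the following choices, in this order.
\begin{itemize}
\item Choose $\bar f\in\mathcal V$ with $|\bar f-f_*|_*\le\eps$.
\item Shrink $\mathcal U$ so that $|\bar f\circ G-\bar f|_*+|G-\Id|\le\eps$ for all $G\in\mathcal U$.
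\item Choose $\delta_0\le\eps^2$ so small that the similarities of Section \ref{S4} lie in $\mathcal U$.
\end{itemize}
Until the last step of Section \ref{S5}, the constants $C,c$ depend on $f$ but not on $\eps$ or on these choices. Define
\[
\mathcal A_G=\Lambda-\lambda^{\gamma+3}Q(\bar f\circ G,\cdot),\qquad P=\eps^{-1}T+\mathcal A_{\Id}.
\]
By \eqref{tri1},
\begin{equation}\label{near}
\|\mathcal A_G-\mathcal A_*\|_{D\to D'}\le C\eps\qquad(G\in\mathcal U).
\end{equation}

Let $\mathbb T^n$ be the torus of period $L=\eps^{-2}$. We denote by $\mathcal E$, respectively $\mathcal E'$, the trigonometric polynomials in $y\in\mathbb T^n$ with coefficients in $\Hol(D)$, respectively $\Hol(D')$. For such a function $u$, the value $u_G(y)$ is defined for all $G\in\mathcal U$ and $y\in\C^n$.

\begin{lemma}\label{solve}
For every $S\in\mathcal E'$ there is $u\in\mathcal E$ with $Pu=S$.
\end{lemma}

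\begin{proof}
It suffices to treat $S=e^{i(\tau t+\xi\cdot x)}g$ with $g\in\Hol(D')$. Consider
\[
P_G=i\eps^{-1}(\tau+\xi\cdot Gw)+\mathcal A_G:D\to D'.
\]
The operator $\mathcal A_G$ is coercive by \eqref{near}, and the first term is compact. So $P_G$ is a holomorphic family of Fredholm operators of index zero. For real $G$ it is coercive, hence invertible. Therefore $h_G=P_G^{-1}g_G$ is holomorphic outside a proper analytic subset $\Sigma$ of $\mathcal U$.

Let $h=h_{\Id}$. If $G$ is real, close to $\Id$, and $\lambda>1$, then $h\circ G\in D$, because the dilation improves the Gaussian weight. By \eqref{cov}, $P_G(h\circ G)=g_G$, so $h_G=h\circ G$. These $G$ form an open subset of the real group. Hence \eqref{equi} holds on the connected set $\mathcal U\setminus\Sigma$.

Near a point of $\Sigma$, choose coordinates $(s,s')\in\C\times\C^6$ such that the circles $|s|=r$, for small $s'$, avoid $\Sigma$. For fixed $s'$, the analytic Fredholm theorem shows that $h_G$ is meromorphic in $|s|\le r$. At a pole of order $j\ge1$, the left side of \eqref{equi} would have a pole of order $j+1$, and the right side a pole of order at most $j$. So there are no poles. Cauchy's formula on $|s|=r$ then extends $h_G$ holomorphically across $\Sigma$. Thus $h\in\Hol(D)$.
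\end{proof}

\section{Coercivity on a complex contour}\label{S4}

\subsection*{The contour}
Fix $\psi\in C_c^\infty(\{|y|<2\})$ with $0\le\psi\le1$ and $\psi=1$ for $|y|\le1$. Let $0\le\delta\le\delta_0$, and let $p\in\R^3$ with $|p|\le1$. Put $\phi=\delta\psi$ and $q=\nabla_x\phi$. On the manifold $\mathcal N=\mathbb T^n\times\mathbb S^2$, with points $(y,e)$, define
\begin{gather*}
\kappa=\big((e-iq)\cdot(e-iq)\big)^{1/2},\qquad \nu=\frac{e-iq}\kappa,\qquad N=\nu\otimes e-e\otimes\nu,\\
O=\Id+N+\frac{N^2}{1+e\cdot\nu},\qquad \mathsf b=(\partial_t\phi)e+\phi\,p\times e .
\end{gather*}
We have $\nu\cdot\nu=1$. By Rodrigues' formula, $O\in SO(3,\C)$ and $Oe=\nu$. For $w\in\R^3$ set
\[
z=x+i\phi e,\qquad \zeta=\kappa^{-1}O(w+i\mathsf b).
\]
The similarity $G=G(y,e)$ and the scalar $\theta$ are defined by
\[
Gw=\zeta,\quad\theta=1\quad\text{in case (E)};\qquad Gw=\kappa\zeta,\quad\theta=\kappa^{-1}\quad\text{in case (S)}.
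\]
In case (S), $G$ contains no dilation. For $u$ in $\mathcal E$ or $\mathcal E'$ we put
\[
u^\sharp(y,e)=u_{G(y,e)}(t,z).
\]
Where $|y|\ge2$, or if $\delta=0$, we have $u^\sharp=u$. So for $\delta=0$ the notation also makes sense for $u\in C^\infty(\mathbb T^n;m^{-1}\mathscr S)$.

Sources will be measured in the norm
\[
\|S\|_{\mathcal Y}=\inf\big\{\|S_1\|_{L^2(\mathcal N;D')}+\eps^{1/4}\|S_2\|_{L^2(\mathcal N;H)}\big\},
\]
where the infimum is over all decompositions $S=S_1+S_2$ with $S_2=0$ for $|x|>5$.

\begin{proposition}\label{key}
If $\eps$ is small, then for all $u\in\mathcal E$, uniformly in $\delta$ and $p$,
\[
\|u^\sharp\|_{L^2(\mathcal N;D)}\le C\|(Pu)^\sharp\|_{\mathcal Y}.
\]
For $\delta=0$ this also holds for $u\in\mathcal E+C^\infty(\mathbb T^n;m^{-1}\mathscr S)$.
\end{proposition}

\begin{proof}
Let $\delta>0$. We may replace $\phi$ by $\phi+\delta_1$ with $0<\delta_1\le\delta$, since both sides are continuous as $\delta_1\to0$. Then $\phi>0$. As $\psi\ge0$ has bounded second derivatives,
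\begin{equation}\label{glaeser}
|\nabla_y\phi|^2\le C\delta\phi .
\end{equation}

\emph{Step 1: the transport field is real.} We have
\[
\zeta\cdot(e-iq)=O(w+i\mathsf b)\cdot Oe=(w+i\mathsf b)\cdot e .
\]
Taking imaginary parts gives
\begin{equation}\label{tangent}
e\cdot\im\zeta=\partial_t\phi+\re\zeta\cdot\nabla_x\phi .
\end{equation}
Let $\perp$ denote the projection orthogonal to $e$. For each $w$, define a real vector field on $\mathcal N$ by
\[
\mathcal T=\partial_t+\re\zeta\cdot\nabla_x+\phi^{-1}(\im\zeta)_\perp\cdot\nabla_e .
\]
Then \eqref{tangent} says exactly that $\mathcal Tz=\zeta$. Put $F=u^\sharp$, which is smooth on $\mathcal N$ with values in $D$. The chain rule, \eqref{equi} and \eqref{cov2} give
\begin{equation}\label{deformed}
\theta(Pu)^\sharp=\eps^{-1}(\mathcal TF-\Xi\cdot\nabla_wF)+\theta\mathcal A_GF,\qquad \Xi=M^{-1}(\mathcal TG)w .
\end{equation}

\emph{Step 2: the divergence of $\mathcal T$.} Expansion in $q$ gives
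\[
\kappa^{-1}Ow=w+i\big[(e\cdot q)w-(e\cdot w)q+(q\cdot w)e\big]+O(|q|^2|w|).
\]
Hence
\begin{equation}\label{perp}
(\im\zeta)_\perp=(\phi p+q\times w)\times e+O(|q|^2\br w),
\end{equation}
and the $e$-derivatives of the remainder satisfy the same bound. The main term is an infinitesimal rotation of $\mathbb S^2$, so it is divergence free. By \eqref{glaeser},
\begin{equation}\label{div}
|\operatorname{div}\mathcal T|+|\re\zeta-w|\le C\delta\br w .
\end{equation}

\emph{Step 3: the force.} The similarity $G$ is a smooth function of $(e,\phi,\nabla_y\phi)$, and equals $\Id$ when $(\phi,\nabla_y\phi)=0$. So $|\nabla_yG|\le C\delta$ and $|\nabla_eG|\le C(\phi+|\nabla_y\phi|)$. By \eqref{perp} and \eqref{glaeser},
\[
|\mathcal TG|\le C\br w\Big(\delta+\frac{(\phi+|\nabla_y\phi|)^2}{\phi}\Big)\le C\delta\br w .
\]
In case (E) it follows that $|\Xi|\le C\delta\br w^2\le C\delta\br w^{\gamma+1}$. This is the only place where $\gamma\ge1$ is used. In case (S), the matrix $M^{-1}\mathcal TM$ is antisymmetric, so
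\[
|\Xi\cdot\nabla_wF|\le C\delta\br w\big(|w\times\nabla_wF|+|\nabla_wF|\big).
\]
In both cases,
\begin{equation}\label{force}
\int|\Xi\cdot\nabla_wF|\,|F|\,m^2dw\le C\delta\|F\|_D^2 .
\end{equation}

\emph{Step 4: the energy estimate.} Take $\chi_0\in C_c^\infty(\{|x|<1/2\})$ with $0\le\chi_0\le1$ and $\chi_0=1$ for $|x|\le1/4$. Let
\[
\omega=1-c_0\,\chi_0(x/L)\frac{x\cdot w}{\br x\br w}.
\]
Multiplication by $w_j/\br w$ is bounded on $D$. By \eqref{near}, for a small fixed $c_0>0$ and small $\eps$,
\[
\re\br{\theta\mathcal A_GF,\omega F}\ge c\|F\|_D^2 .
\]
The Jacobian matrix of $x/\br x$ is at least $\br x^{-3}\Id$. Together with \eqref{div}, this gives
\[
-\mathcal T\omega-\omega\operatorname{div}\mathcal T\ge c\,\mathbf 1_{|x|\le5}\frac{|w|^2}{\br w}-C(\delta+L^{-1})\br w .
\]
Pair \eqref{deformed} with $\omega F$, integrate over $\mathcal N$ and take real parts. Since $\delta+L^{-1}\le2\eps^2$, the error above and the term \eqref{force} are absorbed. We obtain
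\begin{equation}\label{energy}
\int_{\mathcal N}\|F\|_D^2+\eps^{-1}\int_{|x|\le5}\big\||w|\br w^{-1/2}F\big\|_H^2\le C\Big|\int_{\mathcal N}\br{\theta(Pu)^\sharp,\omega F}\Big| .
\end{equation}
We next claim that
\[
\|F\|_H^2\le C\|F\|_D\,\big\||w|\br w^{-1/2}F\big\|_H .
\]
For the part $|w|\ge1$ this is clear. For $|w|\le1$, integrate $|mF|^2$ against $\operatorname{div}(w\br w^{-1/2})\ge\br w^{-1/2}$ and integrate by parts. So the left side of \eqref{energy} also controls $\eps^{-1/2}\int_{|x|\le5}\|F\|_H^2$. The proposition follows from the Cauchy--Schwarz inequality.

When $\delta=0$, only Step 4 is needed, with $\mathcal T=T$ and $\Xi=0$.
\end{proof}

\subsection*{Derivatives and the bilinear estimate}
Let $Z^J$ denote a word of length $|J|$ in the fields $\partial_{y_j}$ and $\eps^2Y$. We define
\[
\|u\|_\delta=\sum_{|J|\le8}\|(Z^Ju)^\sharp\|_{L^2(\mathcal N;D)},\qquad [S]_\delta=\sum_{|J|\le8}\|(Z^JS)^\sharp\|_{\mathcal Y}.
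\]
The dependence on $p$ is not indicated.

\begin{lemma}\label{high}
For $u,u'$ as in Proposition \ref{key} and small $\eps$,
\begin{gather}
\|u\|_\delta\le C[Pu]_\delta,\label{h1}\\
\sup_{\mathcal N}\|(Z^Ju)^\sharp\|_D\le C\|u\|_\delta\qquad(|J|\le4),\label{h2}\\
[Q(u,u')]_\delta\le C\|u\|_\delta\|u'\|_\delta .\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
The fields $\partial_{y_j}$ commute with $P$. By \eqref{leib},
\[
[\eps^2Y,P]=\eps\,(Yv)\cdot\nabla_x-\eps^2\big(Q(Y\bar f,\cdot)+c_YQ(\bar f,\cdot)\big).
\]
Here $Yv$ is an affine function of $v$, and the iterated commutators have the same form. By \eqref{tri1}, $\|([Z^J,P]u)^\sharp\|_{L^2(\mathcal N;D')}\le C\eps\|u\|_\delta$ for $|J|\le8$. Proposition \ref{key} applied to $Z^Ju$ now gives \eqref{h1}.

All derivatives of $G$ on $\mathcal N$ are $O(\delta)$, and $\delta\le\eps^2$. A first derivative of $u^\sharp$ on $\mathcal N$ is therefore a combination of the $(Zu)^\sharp$, with coefficients bounded in $C^\infty$ independently of $\eps$. Since $\dim\mathcal N\le6$, the embedding $H^4\subset L^\infty$ gives \eqref{h2}. Its constant is uniform for large $L$.

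For \eqref{h3}, expand $Z^JQ(u,u')$ by \eqref{leib}. Then apply \eqref{cov2} and \eqref{tri1} at each point of $\mathcal N$. In each term, one factor carries at most four derivatives and is bounded by \eqref{h2}.
\end{proof}

\section{Analytic smoothing effect for local solutions}\label{S5}

We now prove Theorem \ref{main}.

\emph{Step 1: localization.} The function $f^\eps(y,v)=f(\eps y,v)$ satisfies $\eps^{-1}Tf^\eps=Q(f^\eps,f^\eps)$. Choose cutoffs $\chi\in C_c^\infty(\{|y|<4\})$ and $\chi'\in C_c^\infty(\{|y|<5\})$, with $\chi=1$ for $|y|\le3$ and $\chi'=1$ for $|y|\le4$. Put
\[
u=\chi(f^\eps-\bar f),\qquad \mathcal Kh=\Lambda h+Q(h,\bar f).
\]
We regard $u$ as a function on $\mathbb T^n$. It satisfies $|\partial_y^\alpha u|_*\le C\eps$ for $|\alpha|\le9$. In particular $\|u\|_0\le C\eps$. Moreover,
\begin{equation}\label{eqU}
Pu=Q(u,u)+\chi'\mathcal Ku+S,\qquad S=\chi Q(\bar f,\bar f)+S',
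\end{equation}
where
\[
S'=\eps^{-1}Tu-Q(\bar f+u,\bar f+u)+(1-\chi)Q(\bar f,\bar f).
\]
The function $S'$ belongs to $C^\infty(\mathbb T^n;m^{-1}\mathscr S)$ and is supported in $3\le|y|\le4$. By \eqref{tri2}, $\|Z^JS'\|_H\le C$ for $|J|\le8$.

\emph{Step 2: approximation of the data.} By Lemma \ref{approx} there are trigonometric polynomials $\chi_j$ and $\chi'_j$ such that
\[
(\partial^\alpha\chi_j)^\sharp\to\partial^\alpha\chi,\qquad(\partial^\alpha\chi'_j)^\sharp\to\partial^\alpha\chi',
\]
uniformly on $\mathcal N$ and in $\delta,p$.

Expand $mS'$ in Hermite functions of $v$. The partial sums converge in $C^\infty(\mathbb T^n;\mathscr S)$, and their coefficients are smooth functions of $y$ supported in $3\le|y|\le4$. Apply Lemma \ref{approx} to the finitely many coefficients of each partial sum. This gives $S'_j\in\mathcal E$ such that $(Z^JS'_j)^\sharp\to Z^JS'$ in $H$ for $|J|\le8$, with the same uniformity. Here we use that the contour is real for $|y|\ge2$, while on $|y|\le2$ the approximations tend to zero in the complex domain.

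Set $S_j=\chi_jQ(\bar f,\bar f)+S'_j\in\mathcal E'$. By \eqref{tri2}, \eqref{leib} and \eqref{cov2}, for $|J|\le8$ and $h\in\mathcal E$,
\[
\|(Z^JQ(\bar f,\bar f))^\sharp\|_H\le C,\qquad \|(Z^J\mathcal Kh)^\sharp\|_H\le C\sum_{|J'|\le|J|}\|(Z^{J'}h)^\sharp\|_H .
\]
The functions $\chi$, $\chi'$ and $S'$ vanish for $|x|>5$. After discarding finitely many $j$, the definition of $\mathcal Y$ therefore gives, for all $\delta$ and $p$,
\begin{equation}\label{small}
[S_j]_\delta\le C\eps^{1/4},\qquad[\chi'_j\mathcal Kh]_\delta\le C\eps^{1/4}\|h\|_\delta .
\end{equation}
For $\delta=0$, the second bound also holds for $h\in\mathcal E+C^\infty(\mathbb T^n;m^{-1}\mathscr S)$. Finally,
\[
[S_j-S]_0+[(\chi'_j-\chi')\mathcal Ku]_0\to0 .
\]

\emph{Step 3: iteration.} Let $u_0=0$. By Lemma \ref{solve}, define $u_{j+1}\in\mathcal E$ by
\[
Pu_{j+1}=Q(u_j,u_j)+\chi'_j\mathcal Ku_j+S_j .
\]
The sequence does not depend on $\delta$ or $p$. By \eqref{h1}, \eqref{h3} and \eqref{small},
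\[
\|u_{j+1}\|_\delta\le C\big(\|u_j\|_\delta^2+\eps^{1/4}\|u_j\|_\delta+\eps^{1/4}\big).
\]
For small $\eps$, induction gives
\begin{equation}\label{bound}
\|u_j\|_\delta\le2C\eps^{1/4}\qquad\text{for all }j,\ 0\le\delta\le\delta_0,\ |p|\le1 .
\end{equation}
Subtract \eqref{eqU} and use the same estimates with $\delta=0$. This gives
\[
\|u_{j+1}-u\|_0\le C\eps^{1/4}\|u_j-u\|_0+o(1).
\]
Fix $\eps$ with $C\eps^{1/4}\le1/2$. Then $\|u_j-u\|_0\to0$.

\emph{Step 4: Cauchy estimates.} For $|y|\le1$ the contour is $z=x+i\delta e$ and $Gw=w+i\delta\,p\times e$. Let $e'=p\times e$, and let $G_s$ be the translation by $se'$. For $|y|\le1/2$, the map
\[
s\longmapsto(u_j)_{G_s}(t,x+se)\in H
\]
is holomorphic for $|s|\le\delta_0$. For purely imaginary $s$ it is bounded by \eqref{bound} and \eqref{h2}, where $e$ is replaced by $-e$ if $\im s<0$. By \eqref{equi}, the real part of $s$ only translates $x$ and $w$.

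Hence, for each $v_0$, the $L^2$ norm of this map on $\{|w-v_0|\le1\}$ is at most $Ce^{-a|v_0|^2/2}$. We apply Cauchy's inequalities and let $j\to\infty$. For all $l\in\mathbb N$ and $|y|\le1/2$,
\[
\|(e\cdot\nabla_x+e'\cdot\nabla_v)^lu(y)\|_{L^2(|v-v_0|\le1)}\le C\delta_0^{-l}\,l!\,e^{-a|v_0|^2/2}.
\]
This holds for all orthogonal $e,e'$ with $|e|=1$ and $|e'|\le1$. In particular it holds for the six directions $(e_i,0)$ and $(e_i,e_{i+1})$, with indices modulo $3$. These directions form a basis of $\R^6$. Lemma \ref{mixed} now gives \eqref{analytic} for $u$ near $y=0$.

Near $y=0$ we have $f^\eps=\bar f+u$, and $\bar f$ satisfies \eqref{analytic}. Undoing the scaling proves Theorem \ref{main}. \qed

\section{Failure of the analytic smoothing effect for $\gamma<1$}\label{S6}

Let $\varrho(x)=e^{-\br x}$. The first part of Theorem \ref{failure} is contained in the following proposition, which is proved in the Appendix.

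\begin{proposition}\label{exist}
Let $\gamma\ge0$. There are $T_0\in(0,1]$, $K>0$, $c_1>0$ and an open neighbourhood $\mathcal W$ of $0$ in $\mathscr S(\R^6)$ with the following properties.

For $k\in\mathcal W$, equation \eqref{landau} has a smooth solution $f_k=\varrho F_k$ on $[0,T_0]\times\R^6$ with $F_k(0)=\mu(1+k)$. The functions $F_k(t,x,\cdot)$ are $K$-admissible, and
\[
|\partial_{x,v}^\sigma F_k|\le C_\sigma e^{-2c_1|v|^2}.
\]
The constants $C_\sigma$ are uniform for $k$ in bounded subsets of $\mathscr S(\R^6)$. The map $k\mapsto\rho_k$ is continuous for uniform convergence.
\end{proposition}

From now on $0\le\gamma<1$. Fix $k\in\mathcal W$, $t_*\in(0,T_0]$, $x_*\in\R^3$ and $1\le s<(5-\gamma)/4$. For large $R$ put
\begin{equation}\label{ell}
\ell=R^{-\vartheta},\qquad\text{where}\quad 2(s-1)<\vartheta<\frac{1-\gamma}2 .
\end{equation}
We write $\tau=t_*-t$. Let $\varphi\ge0$ be smooth, supported in the unit ball, with integral $1$. The beam
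\[
h^0=\ell^{-3}\varphi(v-Re_1)\,\varphi\Big(\frac{x-x_*+\tau v}\ell\Big)
\]
has mass $1$, satisfies $Th^0=0$, and reaches $x_*$ at time $t_*$.

Put $k_R=e^{-R^2}h^0|_{t=0}/(\varrho\mu)$. On the support of $k_R$ we have $1/(\varrho\mu)\le e^{R^2/2+CR}$. Hence $k_R\to0$ in $\mathscr S(\R^6)$. Let $f=f_k$, $\tilde f=f_{k+k_R}$ and $h=e^{R^2}(\tilde f-f)$. Then
\begin{equation}\label{eqh}
Th=Q(\tilde f,h)+Q(h,f),\qquad h|_{t=0}=h^0|_{t=0}.
\end{equation}
We write $\rho_h=\int h(t_*,x,v)\,dv$. Constants below do not depend on $R$. We shall show that $\rho_h$ is large near $x_*$, but exponentially small at a distance $10\ell$ ahead of $x_*$.

\subsection*{Weighted $L^1$ estimates}
Write $A=A_{\tilde f}$ and $B=B_{\tilde f}$. Lemma \ref{coef} applies to $A/\varrho$ and $B/\varrho$. In particular,
\begin{equation}\label{fric}
\tr A+2B\cdot v\le\varrho\,(C-c\br v^{\gamma+2}),\qquad Av\cdot v\le C\varrho\br v^{\gamma}|v|^2 .
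\end{equation}
Proposition \ref{exist} also gives
\begin{equation}\label{nonloc}
|Q(u,f)|\le C\varrho\,e^{-c_1|v|^2}\|u(t,x,\cdot)\|_{L^1_{\gamma+2}}.
\end{equation}

Suppose that $u$ is rapidly decreasing and $Tu=Q(\tilde f,u)+S$. Let $W>0$ be smooth, with derivatives of polynomial growth. Kato's inequality gives
\begin{equation}\label{kato}
\begin{gathered}
\frac d{dt}\iint|u|W\le\iint|u|\,\mathcal MW+\iint|S|W,\\
\mathcal M=T+A:\nabla_v^2+2B\cdot\nabla_v .
\end{gathered}
\end{equation}
By \eqref{fric}, $\mathcal M\br v^q\le C_q\br v^q$ for $q>0$. In this section we write $\|u\|_q=\iint|u|\br v^q\,dx\,dv$. If $Tu=Q(\tilde f,u)+Q(u,f)+S$, we conclude that
\begin{equation}\label{mom}
\frac d{dt}\|u\|_q\le C\|u\|_q+C\|u\|_{\gamma+2}+\|S\|_q .
\end{equation}

\begin{lemma}\label{arrive}
For large $R$, $\sup_{|x-x_*|\le2\ell}|\rho_h|\ge1$.
\end{lemma}

\begin{proof}
Let $\tau_0=R^{-1}(\log R)^2$. For $\tau\ge\tau_0$, the support of $h^0$ lies in $|x|\ge(\log R)^2/2$. There $\varrho$ is smaller than any power of $1/R$. The difference $h-h^0$ solves the equation in \eqref{eqh} with zero initial datum and the source $Q(\tilde f,h^0)+Q(h^0,f)$. Both source terms contain the factor $\varrho$. By \eqref{mom}, $\|h-h^0\|_{\gamma+2}\to0$ at $\tau=\tau_0$.

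For $0\le\tau\le\tau_0$, we apply \eqref{mom} to $h$, first with $q=\gamma+2$ and then with $q=\gamma+1$. This gives
\[
\|h\|_{\gamma+2}\le CR^{\gamma+2},\qquad\|h\|_{\gamma+1}\le C(R^{\gamma+1}+\tau_0R^{\gamma+2})\le C\tau_0R^{\gamma+2}.
\]
Let $\Psi=\varphi_1((x-x_*+\tau v)/\ell)$, where $0\le\varphi_1\le1$ is smooth, equals $1$ on the unit ball and is supported in the ball of radius $2$. Then $T\Psi=0$, and $\iint h\Psi\to1$ at $\tau=\tau_0$. For $\tau\le\tau_0$ we have $|\nabla_v^j\Psi|\le C(\tau_0/\ell)^j$. By \eqref{eqh},
\[
\frac d{dt}\iint h\Psi=\iint h\,(A:\nabla_v^2\Psi+2B\cdot\nabla_v\Psi)+\iint f\,(A_h:\nabla_v^2\Psi+2B_h\cdot\nabla_v\Psi).
\]
By Lemma \ref{coef}, the right side is bounded in absolute value by
\[
C\|h\|_{\gamma+2}\,\tau_0^2\ell^{-2}+C\|h\|_{\gamma+1}\,\tau_0\ell^{-1}\le CR^{\gamma+2}\tau_0^2\ell^{-2}.
\]
The integral of this bound over a time $\tau_0$ is $CR^{\gamma-1+2\vartheta}(\log R)^6$, which tends to $0$ by \eqref{ell}. Hence $\int\rho_h\,\varphi_1((x-x_*)/\ell)\,dx\to1$. Since $\ell\to0$, the lemma follows.
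\end{proof}

\begin{lemma}\label{ahead}
Let $x^\dagger=x_*+10\ell e_1$. There is $\theta>0$ such that, for large $R$,
\[
\int_{|x-x^\dagger|\le\ell}|\rho_h|\,dx\le e^{-\theta R^2/2}.
\]
\end{lemma}

\begin{proof}
Write $r=|v|$. Choose a smooth nondecreasing function $V(r)\ge r$ with
\[
V=R/2\ \text{ for }r\le R/4,\qquad V=r\ \text{ for }r\ge3R/4,\qquad |V'|+R|V''|\le C .
\]
Choose a smooth nondecreasing $\Upsilon$, equal to $0$ on $(-\infty,-4]$ and to $1$ on $[-2,\infty)$. With $\theta=c_1/32$, set
\begin{gather*}
d=(\ell^2+|x-x^\dagger|^2)^{1/2},\qquad \Theta=\theta R^2\,\Upsilon\Big(\frac{\tau V(r)-d}\ell\Big),\\
W=\br v^{\gamma+2}e^\Theta .
\end{gather*}
Since $|\nabla d|\le1$ and $V\ge|v|$, we have $T\Theta\le0$.

At $t=0$, on the support of $h^0$, we have $V=r$ and
\[
d\ge|\tau v+10\ell e_1|-\ell\ge\tau r+8\ell .
\]
So $\Theta=0$ there. At $t=t_*$ we have $\Theta=\theta R^2$ for $|x-x^\dagger|\le\ell$.

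As a function of $v$, $\Theta$ is minimal and constant on $r\le R/4$. For $r\ge R/4$ it is at most $16\theta r^2$. Thus $\Theta(v)\le\Theta(v')+c_1|v|^2/2$ for all $v,v'$. By \eqref{nonloc},
\[
\iint|Q(h,f)|W\le C\iint|h|W .
\]

Since $\Theta$ is radial in $v$ and $\partial_r\Theta\ge0$, \eqref{fric} gives
\[
\frac{\mathcal MW}W\le C+\frac{\partial_r\Theta}r\big(\tr A+2B\cdot v+C\varrho r^\gamma\big)+C\varrho r^\gamma\big(|\partial_r\Theta|^2+|\partial_r^2\Theta|\big).
\]
The derivatives of $\Theta$ in $r$ vanish unless $r\ge R/4$ and $|\tau V-d|\le4\ell$. On this set the middle term is nonpositive for large $R$, by \eqref{fric}. Also $\varrho\le Ce^{-\tau r}$ on this set. The last term is therefore at most
\[
Cr^\gamma e^{-\tau r}\big(R^4\tau^2\ell^{-2}+R\tau\ell^{-1}\big)\le CR^{\gamma+2}\ell^{-2}e^{-\tau R/8}.
\]
Its time integral is at most $CR^{\gamma+1+2\vartheta}$, which is $o(R^2)$ by \eqref{ell}. By \eqref{kato} and Gronwall's inequality, $\iint|h|W\le e^{o(R^2)}$ at $t=t_*$. The lemma follows.
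\end{proof}

\subsection*{Proof of Theorem \ref{failure}}
For $N\in\mathbb N$, an open ball $\mathcal B\subset\R^3$ and $1\le s<(5-\gamma)/4$, let
\[
\mathcal Z=\big\{k\in\mathcal W:\ |\partial^\alpha\rho_k(t_*,\cdot)|\le N^{|\alpha|+1}(\alpha!)^s\text{ on }\mathcal B\text{ for all }\alpha\big\}.
\]
By Proposition \ref{exist}, $\mathcal Z$ is closed in $\mathcal W$. We show that it has empty interior.

Suppose that $k$ is an interior point, and let $x_*$ be the centre of $\mathcal B$. Then $k+k_R\in\mathcal Z$ for large $R$. Hence
\[
|\partial^\alpha\rho_h|\le2e^{R^2}N^{|\alpha|+1}(\alpha!)^s\quad\text{on }\mathcal B .
\]
Let $j=\lceil\eta R^2\rceil$, with $\eta>0$ to be fixed. Let $\Pi$ be the Taylor polynomial of $\rho_h$ at $x^\dagger$ of degree $j-1$. By \eqref{ell}, $\ell j^{s-1}$ is bounded by a negative power of $R$. So for $|x-x^\dagger|\le12\ell$ and large $R$,
\[
|\rho_h-\Pi|\le Ce^{R^2}(C\ell j^{s-1})^j\le e^{R^2-c\eta R^2\log R}\le e^{-\theta R^2}.
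\]
Every polynomial $\Pi$ of degree less than $j$ satisfies
\[
\sup_{|x-x^\dagger|\le12\ell}|\Pi|\le C_0^j\,\ell^{-3}\int_{|x-x^\dagger|\le\ell}|\Pi|,
\]
with an absolute constant $C_0>1$. This follows by expanding $\Pi$ in Legendre polynomials on an inscribed cube. Choose $\eta=\theta/(4\log C_0)$. Lemma \ref{ahead} then gives
\[
\sup_{|x-x^\dagger|\le12\ell}|\rho_h|\le C\ell^{-3}e^{-\theta R^2/4}\to0 .
\]
This contradicts Lemma \ref{arrive}, so $\mathcal Z$ is nowhere dense.

Take the union of the sets $\mathcal Z$ over $N$, rational $s$, and balls with rational centre and radius. This union is meagre. It contains every $k$ for which $\rho_k(t_*,\cdot)$ is $G^s$ on some open set for some $s<(5-\gamma)/4$. An open subset of a Fr\'echet space is a Baire space, so the complement of the union is dense in $\mathcal W$. \qed

\section{Appendix}

\subsection*{Proof of Proposition \ref{exist}}
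Let $F^0=\mu(v)\varrho(x-tv)/\varrho(x)$, so that $T(\varrho F^0)=0$. For $0\le t\le1$, the functions $F^0(t,x,\cdot)$ are admissible with a fixed constant $K_0$. All derivatives of $F^0$ are $O(e^{-|v|^2/3})$, uniformly in $x$.

We look for $f=\varrho(F^0+g)$ with $g(0)=\mu k$. The equation becomes
\begin{equation}\label{eqg}
\begin{split}
\mathcal Pg&:=Tg+(v\cdot\nabla\log\varrho)g-\varrho Q(F^0,g)\\
&\phantom{:}=\varrho\big(Q(F^0,F^0)+Q(g,F^0)+Q(g,g)\big).
\end{split}
\end{equation}
We use the spaces $H$ and $D$ with the decreasing exponent $a(t)=a_1(2-t)$, where $2a_1=\min(a_0(K_0,\gamma),1/4)$. On $[0,T_0]$ define
\[
\|g\|_X=\|g\|_{L^\infty_tL^2_xH}+\|\br vg\|_{L^2_{t,x}H}+\|\varrho^{1/2}g\|_{L^2_{t,x}D},
\]
and $\|g\|_{X_N}=\sum_{|\sigma|\le N}\|\partial_{x,v}^\sigma g\|_X$.

The decrease of $a(t)$ contributes the good term $a_1\||v|g\|_H^2$ to the energy identity. This term absorbs $v\cdot\nabla\log\varrho$. By \eqref{coer}, if $\mathcal Pg=S_1+\varrho^{1/2}S_2$, then
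\begin{equation}\label{lin}
\|g\|_X\le C\big(\|g(0)\|_{L^2_xH}+\|S_1\|_{L^1_tL^2_xH}+\|S_2\|_{L^2_{t,x}D'}\big),
\end{equation}
with $C$ independent of $T_0\le1$. As usual, the linear problem is solved by adding a vanishing viscosity in $x$ and passing to the limit with this estimate.

Order the derivatives $\partial^\sigma$ first by total order and then by the number of $v$-derivatives. The commutator $[\partial^\sigma,\mathcal P]g$ contains only earlier derivatives $\partial^{\sigma'}g$. They appear in terms bounded by $\br v|\partial^{\sigma'}g|$ and in terms $O(\varrho)\,Q(\partial^{\sigma''}F^0,\partial^{\sigma'}g)$. These are sources of type $S_1$ and $S_2$ respectively, controlled by $\|\partial^{\sigma'}g\|_X$. By induction, \eqref{lin} extends to each $X_N$.

Let $\Gamma(g)$ be the solution with datum $\mu k$ of the linear equation whose source is the right side of \eqref{eqg}. We use \eqref{tri1}, \eqref{tri2}, the bound $|\partial^\alpha\varrho|\le C_\alpha\varrho$, and the embedding $H^2_x\subset L^\infty_x$. They give
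\begin{gather*}
\|\Gamma(g)\|_{X_4}\le C\big(\|k\|_{H^4}+T_0+T_0\|g\|_{X_4}+\|g\|_{X_4}^2\big),\\
\|\Gamma(g)-\Gamma(g')\|_{X_4}\le C\big(T_0+\|g\|_{X_4}+\|g'\|_{X_4}\big)\|g-g'\|_{X_4}.
\end{gather*}
Let $\mathcal W$ be the intersection of $\mathscr S(\R^6)$ with a small open ball of $H^4(\R^6)$, and let $T_0$ be small. Then $\Gamma$ is a contraction on a small ball of $X_4$. Its fixed point depends continuously on $k$.

Now let $|\sigma|\ge5$, and apply $\partial^\sigma$ to the right side of \eqref{eqg}. The only terms containing a derivative of $g$ of order $|\sigma|$ are
\[
\varrho Q(\partial^\sigma g,F^0),\qquad\varrho Q(\partial^\sigma g,g),\qquad\varrho Q(g,\partial^\sigma g).
\]
Their contribution to \eqref{lin} is at most $C(T_0+\|g\|_{X_4})\|\partial^\sigma g\|_X$, with $C$ independent of $\sigma$. We may assume that this is at most $\frac12\|\partial^\sigma g\|_X$. In every other quadratic term, one factor has order at most $|\sigma|-3$. Such a term is controlled by $\|g\|_{X_{|\sigma|-1}}^2$.

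By induction on $\sigma$, the Picard iterates are therefore bounded in every $X_N$, uniformly for $k$ in bounded sets. Sobolev embedding gives the pointwise bounds on $F_k=F^0+g$. The equation gives those on the time derivatives.

Since $g$ is small in $X_4$, Lemma \ref{coef} shows that $A_f\ge0$. Kato's inequality then shows that $\iint f_-$ does not increase. As $|k|<1$, we get $f\ge0$. Finally $g$ is uniformly small, so $F_k$ is admissible. \qed

\subsection*{Two elementary lemmas}

\begin{lemma}\label{approx}
Let $u\in C^\infty(\mathbb T^n)$ be constant on $\{|y|\le3\}$. There are trigonometric polynomials which converge to $u$ in $C^\infty(\mathbb T^n)$, and which converge to $u(0)$ uniformly on $\{|\re y|\le5/2,\ |\im y|\le1/4\}\subset\C^n$.
\end{lemma}

\begin{proof}
We may assume that $u(0)=0$. Convolve $u$ with $(\pi\eta)^{-n/2}e^{-y\cdot y/\eta}$. The result is entire and periodic, and it tends to $u$ in $C^\infty$ as $\eta\to0$. On the given complex set the kernel is integrated only over points at real distance at least $1/2$. So the convolution is $O(e^{-c/\eta})$ there. Now truncate its Fourier series, which converges uniformly on strips.
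\end{proof}

\begin{lemma}\label{mixed}
Let $\partial_1,\dots,\partial_6$ be the derivatives along a basis of $\R^6$. Suppose that $u$ is smooth on a ball and $\|\partial_i^lu\|_{L^2}\le AC^l\,l!$ for all $i$ and $l$. Then, on the concentric ball of half the radius,
\[
|\partial^\sigma u|\le AC_1^{|\sigma|+1}|\sigma|!,
\]
where $C_1$ depends only on $C$, the basis and the radius.
\end{lemma}

\begin{proof}
Take cutoffs $\chi_l$ supported in the ball, equal to $1$ on the smaller ball, with $|\partial^\sigma\chi_l|\le(C_2l)^{|\sigma|}$ for $|\sigma|\le l$; see \cite[Theorem 1.4.2]{Ho}. The Leibniz rule gives $\|\partial_i^l(\chi_lu)\|_{L^2}\le A(C_3l)^l$. By Plancherel's theorem, $\|\chi_lu\|_{H^l}\le A(C_4l)^l$. Take $l=|\sigma|+4$ and use Sobolev embedding.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J. Aguilar and J.-M. Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, \emph{Comm. Math. Phys.} 22 (1971), 269--279.
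\bibitem{Am} K. Amano, Maximum principles for degenerate elliptic-parabolic operators, \emph{Indiana Univ. Math. J.} 28 (1979), 545--557.
\bibitem{CaLX} H. Cao, W.-X. Li and C.-J. Xu, Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials, arXiv:2205.02992.
\bibitem{CLX1} H. Chen, W.-X. Li and C.-J. Xu, Gevrey hypoellipticity for linear and non-linear Fokker--Planck equations, \emph{J. Differential Equations} 246 (2009), 320--339.
\bibitem{CLX2} H. Chen, W.-X. Li and C.-J. Xu, Analytic smoothness effect of solutions for spatially homogeneous Landau equation, \emph{J. Differential Equations} 248 (2010), 77--94.
\bibitem{DZ} M. Derridj and C. Zuily, Sur la r\'egularit\'e Gevrey des op\'erateurs de H\"ormander, \emph{J. Math. Pures Appl.} 52 (1973), 309--336.
\bibitem{DV} L. Desvillettes and C. Villani, On the spatially homogeneous Landau equation for hard potentials, I, \emph{Comm. Partial Differential Equations} 25 (2000), 179--259.
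\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} 231 (2002), 391--434.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{LX} H.-G. Li and C.-J. Xu, Analytic Gelfand--Shilov smoothing effect of the spatially homogeneous Landau equation, arXiv:2205.10482.
\bibitem{LP} P.-L. Lions and B. Perthame, Lemmes de moments, de moyenne et de dispersion, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 314 (1992), 801--806.
\bibitem{MX} Y. Morimoto and C.-J. Xu, Analytic smoothing effect for the nonlinear Landau equation of Maxwellian molecules, arXiv:1910.13600.
\bibitem{Mo} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, \emph{Amer. J. Math.} 80 (1958), 198--218.
\bibitem{Sn} S. Snelson, Gaussian bounds for the inhomogeneous Landau equation with hard potentials, arXiv:1805.10264.
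\bibitem{ST} S. Snelson and S. A. Taylor, Existence of smooth solutions to the Landau equation with hard potentials and irregular initial data, arXiv:2407.10293.
\bibitem{XX} C.-J. Xu and Y. Xu, The analytic Gelfand--Shilov smoothing effect of the Landau equation with hard potential, arXiv:2311.01855.
\end{thebibliography}

\end{document}
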